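\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

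\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{On Euler characteristics of finite spectra at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every odd prime $p$, we show that the Euler characteristic of a finite spectrum of type at least $p$ is divisible by $p$, as predicted by Levy. The proof constructs an fp spectrum of type $p-1$ with fractional Euler characteristic and evaluates it using a localization sequence in algebraic $K$-theory. At all primes and heights, we also prove the predicted divisibility for the classes in the image of the boundary map of that sequence. These include all generalized Moore spectra.

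\paragraph{Mathematics Subject Classification 2020.}
Primary: 55P42, 19D10. Secondary: 55N22, 55P43, 14L05.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Grothendieck group of finite spectra of a given chromatic type, and the limits it places on how small such a spectrum can be. Fix a prime $p$, and let $\cC_n$ be the $\infty$-category of finite $p$-local spectra of type at least $n$. For $X\in\cC_{h+1}$ the total homology $\BP\langle h\rangle_*X$ is finite, and
\[
\chi_h(X)=\sum_i(-1)^i\log_p\bigl|\BP\langle h\rangle_iX\bigr|
\]
defines a homomorphism $\chi_h\colon\K_0(\cC_{h+1})\to\ZZ$. A generalized Moore spectrum $\Sph/(p^{a_0},v_1^{a_1},\dots,v_h^{a_h})$ has Euler characteristic $a_0a_1\cdots a_h$. In particular, a Smith--Toda complex $V(h)$ has Euler characteristic $1$.

For $h\geq1$, let $\gamma(p,h)$ be the largest order of a finite $p$-subgroup of the Morava stabilizer group of height $h$. By Hewett~\cite{hewett}, it is $1$ if $p-1$ does not divide $h$, it is $8$ if $p=2$ and $h\equiv2\bmod4$, and it is $p^{\nu_p(h)+1}$ otherwise. The following question is due to Levy~\cite[Question~7.4]{levy}. Carrick and Hill~\cite{carrick-hill}, who work at the prime $2$, record it as a conjecture.

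\begin{question}[Levy]\label{q:levy}
Is the image of $\chi_h$ generated by $\gamma(p,h)$?
\end{question}

The question has two halves: that $\gamma(p,h)$ divides every Euler characteristic, and that this bound is attained. We treat the first. The spectra $\mathrm{ko}$ and $\mathrm{tmf}$ establish it for $(p,h)=(2,1)$, $(2,2)$ and $(3,2)$. Using Real bordism, Carrick and Hill prove that $2^{\nu_2(h)+1}$ divides $\chi_h$ when $p=2$, which settles the first half there unless $h\equiv2\bmod4$. For $p\geq5$ we know of no earlier case in which $\gamma(p,h)>1$.

We settle the first such height at every odd prime.

\begin{theorem}\label{thm:main}
Let $p$ be odd. Then $\chi_{p-1}(X)$ is divisible by $p$ for every finite $p$-local spectrum $X$ of type at least $p$.
\end{theorem}

Recall from Mahowald and Rezk~\cite{mahowald-rezk} that a $p$-complete, bounded below spectrum $e$ is \emph{fp of type at most $h$} if $\pi_*(e\otimes X)$ is finite for all $X\in\cC_{h+1}$. Such a spectrum has its own Euler characteristic $\chi_e\colon\K_0(\cC_{h+1})\to\ZZ$. The divisibility results above all come from fp spectra which are connective models of higher real $K$-theories. For $p\geq5$, the Hopf algebroid expected to compute such a model is known from work of Gorbounov and Mahowald~\cite{gorbounov-mahowald} and of Hill~\cite{hill}. We construct a spectrum which is good enough for Question~\ref{q:levy}.

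\begin{theorem}\label{thm:eo}
Let $p$ be odd and $h=p-1$. There are an fp spectrum $\eo$ of type $h$ and an integer $m\equiv1\bmod p$ such that
\[
\chi_{\eo}=\frac mp\,\chi_h.
\]
The $K(h)$-localization of $\eo$ has $E^{h(C_p\times\mu_{p-1})}$ as a summand, where $E$ is a Lubin--Tate theory of height $h$.
\end{theorem}

At other heights we prove the divisibility on a subgroup.

\begin{theorem}\label{thm:boundary}
Let $p$ be any prime and $h\geq1$. If $X\in\cC_{h+1}$ has class zero in $\K_0(\cC_h)$, then $\gamma(p,h)$ divides $\chi_h(X)$.
\end{theorem}

\begin{corollary}\label{cor:moore}
If $\Sph/(p^{a_0},v_1^{a_1},\dots,v_h^{a_h})$ exists as an iterated cofiber of self-maps, then $\gamma(p,h)$ divides $a_0a_1\cdots a_h$.
\end{corollary}

This extends the obstruction of~\cite{carrick-hill} for generalized Moore spectra to odd primes, and raises it from $4$ to $8$ when $p=2$ and $h\equiv2\bmod4$. It complements Nave's theorem~\cite{nave} on Smith--Toda complexes, which also uses higher real $K$-theories.

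One step of our proof uses an idea of Antieau, Barthel and Gepner~\cite{abg}. They describe the fiber of a localization in $K$-theory as the $K$-theory of the endomorphism ring of a Koszul complex, and they show that d\'evissage cannot in general simplify this ring. The category $\cC_{h+1}$ is such a fiber. We apply the same description to a second localization, which removes a divisor at infinity from a filtered model of Ravenel's spectrum $X(m+1)$. Instead of computing the $K$-theory of the Koszul endomorphism ring, we show that certain bimodules over it are periodic. This implies that $\K_0(\cC_{h+1})$ has rank one, a fact announced by Burklund and Levy (see~\cite{levy}).

Here is how the rest of the argument goes. Since the rank is one, the Euler characteristic of an fp spectrum can be read off from the boundary map
\[
\partial\colon\K_1(\cC_h/\cC_{h+1})\to\K_0(\cC_{h+1}),
\]
and hence from $K(h)$-local data. In these data $E^{hG}$ counts for $1/|G|$ of $E$, which gives Theorem~\ref{thm:boundary}. For Theorem~\ref{thm:eo} we need a global object with exactly one such fractional point. The Gorbounov--Mahowald curves give a formal group over a quotient of $\mathbb P^{p-2}$ by $C_p$, and modulo $p$ there is a unique fixed point. At that point we use Lubin--Tate theory. Elsewhere we use Landweber exact theories, and the dimension $p-2$ is small enough for these to be glued without obstruction.

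\begin{remark}
We do not answer Question~\ref{q:levy} in full. We construct no complexes attaining the bound, and for $h\neq p-1$ our result covers only the kernel of $\K_0(\cC_{h+1})\to\K_0(\cC_h)$. We also make no claim that $\eo$ is a ring spectrum.
\end{remark}

\paragraph{Outline.}
Section~\ref{sec:fiber} contains the rational $K$-theory computation, and Section~\ref{sec:rank} turns it into a method for computing Euler characteristics. The formal group is studied in Section~\ref{sec:curve} and realized in Section~\ref{sec:realization}. The theorems above are proved in Section~\ref{sec:levy}.

\paragraph{Notation.}
All spectra are $p$-local, and $\K$ is nonconnective algebraic $K$-theory. We put $v_0=p$ and $I_n=(v_0,\dots,v_{n-1})$, and we take the $v_i$ with $i>0$ to be among the polynomial generators of $\MU_*$. An exact sequence of stable $\infty$-categories is understood up to idempotent completion. We use the thick subcategory and periodicity theorems~\cite{hopkins-smith} freely.

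\section{The $K$-theory of type $n$ spectra}\label{sec:fiber}

The statement below is part of a theorem announced by Burklund and Levy; see the introduction of~\cite{levy}. As far as we know their proof has not appeared, so we give one.

\begin{theorem}\label{thm:rankone}
For $n\geq1$, we have $\K_1(\cC_n)\otimes\QQ=0$, and $\chi_{n-1}$ induces an isomorphism $\K_0(\cC_n)\otimes\QQ\cong\QQ$.
\end{theorem}

\subsection{The fiber at infinity}

Let $X(m)$ be the Thom spectrum over $\Omega SU(m)$. These are $\EE_2$-rings, with $X(1)=\Sph$, with $H_*X(m)=\ZZ_{(p)}[b_1,\dots,b_{m-1}]$, and with colimit $\MU$. The filtration used below is that of Devinatz, Hopkins and Smith~\cite{dhs}, in the form given by Beardsley~\cite{beardsley}.

Fix $m$ and put $A=X(m)$. Let $x\in\pi_{2m-1}A$ be the attaching map of the bottom cell of $X(m+1)/A$. Work in increasingly filtered $A$-modules, with the monoidal structure given by Day convolution. Let $\cR$ be the $\EE_1$-algebra obtained from $A$, in filtration $0$, by freely adjoining a nullhomotopy of $x$ in filtration $1$. Its associated graded is $A\otimes\Sph[z]$, where $\Sph[z]$ is the free $\EE_1$-ring on a class of degree $2m$ and weight $1$. The resulting map $\operatorname{colim}\cR\to X(m+1)$ sends $z$ to $b_m$ modulo $H_*A$, up to a unit. So it is a homology isomorphism, and hence an equivalence.

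For a filtered object $Y$, put $Y(k)_N=Y_{N-k}$, and let $s\colon Y(1)\to Y$ be the structure map. The cofiber $Y/s^e$ is the tensor product of $Y$ with a commutative algebra in filtered spectra. In particular, the $\cR/s^e$ form a tower of algebras.

\begin{lemma}\label{lem:james}
For every $e\geq1$ there is $q\geq1$ such that $z^q$ lifts to a class $\zeta\in\pi_{2mq}(\cR/s^e)_q$.
\end{lemma}

\begin{proof}
The spectral sequence of $\cR$ is multiplicative, with first page $\pi_*(A)[z]$, in which $z$ is central. Since $\pi_*A\otimes\QQ$ is even, every class of odd degree is torsion. If $z^q$ survives to the $r$th page, then $d^r(z^{cq})=cz^{(c-1)q}d^r(z^q)$, which vanishes for a suitable $c\geq1$. By induction some $z^q$ survives to the $e$th page, and this is the assertion.
\end{proof}

\begin{proposition}\label{prop:injective}
For every $\EE_1$-ring $\Lambda$, the kernel of $\K_j(\Lambda)\to\K_j(\Lambda\otimes\MU)$ is torsion.
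\end{proposition}

\begin{proof}
As $K$-theory commutes with filtered colimits, it suffices to show that a class $\alpha\in\K_j(\Lambda\otimes A)$ which vanishes in $\K_j(\Lambda\otimes X(m+1))$ is torsion.

Let $\cP$ be the $\infty$-category of compact right $\cR$-modules in filtered $\Lambda\otimes A$-modules. Inverting $s$ gives an exact sequence
\[
\cT\to\cP\to\Perf(\Lambda\otimes X(m+1)),
\]
where $\cT$ is generated by the Koszul complexes $(\Lambda\otimes\cR/s)(k)$. The image of $\alpha$ under $-\otimes_A\cR$ therefore comes from a class $\beta\in\K_j(\cT)$. Let $\mathrm{ev}_N\colon\cP\to\Perf(\Lambda\otimes A)$ be the functor $Y\mapsto Y_N$. For $N\geq0$, the functor $-\otimes_A\cR_N$ has a filtration with quotients $\Sigma^{2mi}\mathrm{id}$ for $0\leq i\leq N$. Thus
\begin{equation}\label{eq:hilbert}
\mathrm{ev}_N(\beta)=(N+1)\alpha.
\end{equation}
We will show that the left side is eventually periodic in $N$.

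By Morita theory, $\beta$ comes from $\K_j(\End Y)$, where $Y$ is a finite sum of Koszul complexes. It then comes from $\K_j(P)$ for a finite cell $\EE_1$-ring $P$ mapping to $\End Y$. So $\mathrm{ev}_N(\beta)$ is the image of one fixed class under the $P$--$(\Lambda\otimes A)$-bimodule $Y_N$.

The ring $P$ is compact as a bimodule over itself, and $Y$ is compact in filtered $\cR$-modules. Hence $Y$ is compact among $P$-modules in filtered $\cR$-modules. Since $Y[s^{-1}]=0$, some power $s^i\colon Y(i)\to Y$ is null $P$-linearly. Write
\[
Y\xrightarrow{\iota_e}Y/s^e\xrightarrow{\partial_e}\Sigma Y(e)
\]
for the cofiber sequences, and $\pi\colon Y/s^{2i}\to Y/s^i$ for the reduction. Then $\iota_i$ is a split monomorphism. Also $\partial_i\pi=s^i\partial_{2i}=0$, so $\pi=\iota_ir$ for some $r$. From $\iota_ir\iota_{2i}=\iota_i$ we get $r\iota_{2i}=\mathrm{id}$. In the homotopy category of bimodules, $\pi_N$ is therefore a split epimorphism onto $Y_N$ followed by a split monomorphism. Such a factorization determines $Y_N$ up to isomorphism.

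Choose $\zeta$ and $q$ by Lemma~\ref{lem:james}, with $e=2i$. Right multiplication by $\zeta$ gives bimodule maps
\[
\Sigma^{2mq}(Y/s^e)_{N-q}\to(Y/s^e)_N\qquad(e=i,\,2i)
\]
which commute with $\pi$. They are equivalences for $N\gg0$. To check this we may forget $P$, and the assertion then defines a thick subcategory of $\cP$. For a generator $(\Lambda\otimes\cR)(k)$, the cofiber of $\zeta$ is built from $e$ shifts of $\Lambda\otimes A[z]/z^q$, which occupies finitely many weights.

It follows that $Y_N\simeq\Sigma^{2mq}Y_{N-q}$ as bimodules for $N\gg0$. Now \eqref{eq:hilbert} gives $q\alpha=0$.
\end{proof}

\subsection{Modules over $\MU$}

Let $\Perf(\MU\text{ on }I_n)$ be the thick subcategory generated by the Koszul complex $\MU/I_n$. We use the same notation in other settings.

\begin{proposition}\label{prop:mu}
For $n\geq1$, the group $\K_j(\MU\text{ on }I_n)\otimes\QQ$ is one-dimensional for $j=0$ and zero for $j=1$.
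\end{proposition}

\begin{proof}
Let $\cS$ be the $\infty$-category of modules over the filtered $\EE_\infty$-ring $\tau_{\geq2\bullet}\MU$. It is compactly generated by invertible objects $\cO(k)$, $k\in\ZZ$, with
\[
\Map(\cO,\cO(k))=\Sigma^{-2k}\tau_{\geq2k}\MU.
\]
These spectra are connective, with $\pi_0=\MU_{2k}$. The filtration gives a map $\tau\colon\Sigma^2\cO(1)\to\cO$. Inverting $\tau$ yields $\Mod_{\MU}$, and the $\cO/\tau$-modules form the derived category $\cS_0$ of graded $\MU_*$-modules. There is a fiber sequence
\begin{equation}\label{eq:mu}
\K(\cS\text{ on }(I_n,\tau))\to\K(\cS\text{ on }I_n)\to\K(\MU\text{ on }I_n).
\end{equation}

The middle term is the total fiber of the cube $J\mapsto\K(\cS[v_J^{-1}])$, where $J\subseteq\{0,\dots,n-1\}$. The same holds for $\cS_0$. The generators of $\cS[v_J^{-1}]$ have connective mapping spectra, and passing to $\cS_0[v_J^{-1}]$ replaces these by $\pi_0$. For a connective ring $B$, the fiber of $\K(B)\to\K(\pi_0B)$ depends rationally only on $B\otimes\QQ$, by Goodwillie's theorem~\cite{goodwillie}, \cite[Section~3]{land-tamme}. Apply this to the endomorphism rings of finite sums of the $\cO(k)$, and pass to the colimit. We find that the cube of relative terms is rationally constant in the direction of $v_0=p$. Hence $\K(\cS\text{ on }I_n)\to\K(\cS_0\text{ on }I_n)$ is a rational equivalence.

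Write $\MU_*$ as a union of finitely generated polynomial rings. Quillen's d\'evissage theorem and his computation for graded rings~\cite{quillen} give
\[
\K_*(\cS_0\text{ on }I_n)\cong\K_*(\FF_p)[T^{\pm1}],
\]
where $T^k$ is the class of $\cO(k)/(\tau,I_n)$ in $\cS_0$. So the middle term of \eqref{eq:mu} is rationally $\QQ[T^{\pm1}]$ in degree zero, with $T^k=[\cO(k)/I_n]$.

The $\cO(k)$ generate a $t$-structure on $\cS$ whose heart is the category of graded $\MU_*$-modules. The ring $\MU_*$ is coherent, and finitely presented graded $\MU_*/I_n$-modules have finite free resolutions. So the first category in \eqref{eq:mu} consists of the bounded objects whose homotopy objects are finitely presented and $I_n$-power torsion. It has a bounded $t$-structure, and therefore $\K_{-1}=0$ by~\cite{agh}. Its $\K_0$ is generated by the objects $\cO(k)/(\tau,I_n)$, which map to $T^k(1-T)$. Multiplication by $1-T$ on $\QQ[T^{\pm1}]$ is injective with cokernel $\QQ$, and the proposition follows.
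\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Let $V$ have type $n$ and put $\Lambda=\End(V)$, so that $\cC_n\simeq\Perf(\Lambda)$. Then $\Perf(\Lambda\otimes\MU)$ is the thick subcategory generated by $V\otimes\MU$. This is $\Perf(\MU\text{ on }I_n)$, because on $\MU$-modules $L_{n-1}^f$ is localization away from $I_n$~\cite[Section~6]{greenlees-may}. By Propositions~\ref{prop:injective} and~\ref{prop:mu}, $\K_1(\cC_n)$ is torsion and $\K_0(\cC_n)$ has rank at most one. Finally, $\chi_{n-1}$ is nonzero on a generalized Moore spectrum.
\end{proof}

\section{Boundary maps and ranks}\label{sec:rank}

Fix $h\geq1$ and a generalized Moore spectrum $V=\Sph/(p^{a_0},\dots,v_{h-1}^{a_{h-1}})$. Choose a self-map $v\colon\Sigma^dV\to V$ inducing a positive power of $v_h$, and put $a=a_0\cdots a_{h-1}$. Then $\chi_h(V/v)=ad/|v_h|$.

\begin{definition}
A spectrum $Z$ is \emph{$h$-finite} if $Z\otimes\cC_{h+1}=0$ and each group $\pi_i(Z\otimes V)$ is finite. Its \emph{rank} is the rational number
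\[
\rho(Z)=\frac{1}{\chi_h(V/v)}\sum_{i=0}^{d-1}(-1)^i\log_p|\pi_i(Z\otimes V)|.
\]
\end{definition}

Counts over a period of this kind appear in Hovey--Strickland~\cite{hovey-strickland} and Lee--Pstr\k{a}gowski~\cite{lee-pstragowski}. The $h$-finite spectra form a thick subcategory. The groups $\pi_*(Z\otimes V)$ are $d$-periodic and $d$ is even, so $\rho$ is additive in cofiber sequences.

Let $\cD$ be the $\infty$-category of spectra all of whose homotopy groups are finite. Let $\cD^+$ and $\cD^-$ consist of the objects which are bounded below and bounded above, respectively, and put $\cF=\cD^+\cap\cD^-$. Postnikov truncation shows that $\cD/\cD^-\simeq\cD^+/\cF$. An $h$-finite spectrum $Z$ gives an exact functor $Z\otimes-\colon\cC_h/\cC_{h+1}\to\cD/\cD^-$, and hence a homomorphism
\[
c_Z\colon\K_1(\cC_h/\cC_{h+1})\to\K_1(\cD^+/\cF)\xrightarrow{\partial}\K_0(\cF)\to\ZZ.
\]
The last map is the alternating sum of the lengths of the homotopy groups.

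\begin{proposition}\label{prop:index}
Let $Z$ be $h$-finite.
\begin{enumerate}
\item We have $c_Z=\rho(Z)\cdot\chi_h\circ\partial$.
\item Suppose that $Z$ is $p$-complete and that each $\pi_i(Z/p)$ is finite. Then $e=\tau_{\geq0}Z$ is fp of type at most $h$, and $\chi_e=\rho(Z)\chi_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sph[t]$ be the free $\EE_1$-ring on a class of degree $d$. Its Koszul complex $\Sph=\Sph[t]/t$ has class zero in $\K_0(\Sph[t])$, so it is the boundary of a class in $\K_1(\Sph[t^{\pm1}])$. The self-map $v$ defines a functor $\Perf(\Sph[t])\to\cC_h$ carrying $\Sph$ to $V/v$. We obtain $\alpha_v\in\K_1(\cC_h/\cC_{h+1})$ with $\partial\alpha_v=[V/v]$.

The $\Sph[t]$-module $\tau_{\geq0}(Z\otimes V)$ defines a lift of $\Perf(\Sph[t])\to\cD/\cD^-$ to $\cD^+$. This lift carries $\Sph$ to the truncation of $Z\otimes V$ to the degrees $0,\dots,d-1$. By naturality of $\partial$, we get $c_Z(\alpha_v)=\rho(Z)\chi_h(V/v)$. Theorem~\ref{thm:rankone} shows that $\alpha_v$ spans $\K_1(\cC_h/\cC_{h+1})\otimes\QQ$. This proves (1).

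In (2), the groups $\pi_iZ$ are finitely generated over $\ZZ_p$, so $e\otimes-$ carries $\cC_h$ to $\cD^+$. For $X\in\cC_{h+1}$, the spectrum $e\otimes X\simeq\Sigma^{-1}(\tau_{<0}Z)\otimes X$ is also bounded above. Thus $e$ is fp of type at most $h$. The functor $e\otimes-$ lifts $Z\otimes-\colon\cC_h\to\cD/\cD^-$, so $c_Z=\chi_e\circ\partial$. Hence $\chi_e$ and $\rho(Z)\chi_h$ agree on $[V/v]$, which spans $\K_0(\cC_{h+1})\otimes\QQ$.
\end{proof}

\begin{lemma}\label{lem:landweber}
Let $B$ be a Landweber exact ring spectrum with even homotopy. Suppose that $v_h$ is invertible in $B_*/I_h$, and that $B_*/I_h$ has finite rank $r\geq0$ over $\FF_p[v_h^{\pm1}]$. Then $B$ is $h$-finite and $\rho(B)=r$.
\end{lemma}

\begin{proof}
We have $B_*(V/v)=0$. The comodule $\BP_*V$ has a filtration whose quotients are $a$ even shifts of $\BP_*/I_h$. Each quotient contributes $rd/|v_h|$ to the sum defining $\rho(B)$.
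\end{proof}

Let $E$ be the Lubin--Tate theory of a formal group $\Gamma$ of height $h$ over a finite field $k$. The group $\Aut(\Gamma)$ acts on the $\EE_\infty$-ring $E$ by the Goerss--Hopkins--Miller theorem~\cite{goerss-hopkins}. Let $G\subset\Aut(\Gamma)$ be a finite $p$-group. We use the following fact, due to Meier, Naumann and Noel~\cite[Appendix~B]{cmnn} and based on a construction of Jeff Smith:
\begin{quote}
There is a nonzero finite spectrum $Y$ with even cells such that $E_0Y/I_h$ is a free $k[G]$-module.
\end{quote}
The same freeness then holds in every degree. As $Y$ has type zero, the sphere lies in the thick subcategory generated by $Y$.

\begin{lemma}\label{lem:fixed}
Let $E'$ be either $E$ or $E^{h\mu_{p-1}}$, where $\mu_{p-1}\subset\ZZ_p^\times$ is central. Then $\pi_*((E')^{hG}\otimes Y)=(E'_*Y)^G$. The spectrum $(E')^{hG}$ is $h$-finite, of rank $\rho(E')/|G|$.
\end{lemma}

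\begin{proof}
In each degree, $E'_*Y/I_h$ is a summand of a free $k[G]$-module, and so is free. The quotients of the $I_h$-adic filtration of $E'_*Y$ are then free as well. By completeness, $E'_*Y$ has no higher $G$-cohomology, which gives the first assertion.

Similarly, $E'_*(Y\otimes V)$ has a finite $G$-stable filtration whose quotients are even shifts of $E'_*Y/I_h$. So $\pi_*((E')^{hG}\otimes Y\otimes V)$ is its submodule of invariants, whose length in each degree is smaller by the factor $|G|$. Thus $(E')^{hG}\otimes Y$ is $h$-finite of rank $\rho(E'\otimes Y)/|G|$. By thickness $(E')^{hG}$ is $h$-finite. Tensoring with $Y$ multiplies ranks by the number of cells of $Y$, and the formula follows.
\end{proof}

\section{The Gorbounov--Mahowald formal group}\label{sec:curve}

In this section and the next, $p$ is odd, $h=p-1$, and $G=C_p$, with generator $g$. The formal group below is that of~\cite{gorbounov-mahowald}, where its relation to Lubin--Tate theory is established. We also need its behavior at the singular curves, so we include proofs.

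Let $O$ be the henselization of $\ZZ_{(p)}$. It is countable and contains $\mu_{p-1}$. Put
\[
R=O[x_1,\dots,x_{p-1}],\qquad |x_i|=2p-2,
\]
and set $x_0=x_p=0$. Let $C$ be the projective plane curve over $R$ with affine equation
\[
y^{p-1}=f(x)=\prod_{i=0}^{p-1}(x-x_i).
\]
Its fibers are geometrically integral and are smooth at the unique point at infinity. The group $G$ acts on $R$ by $g(x_i)=x_{i+1}-x_1$. Since $g(f)(x)=f(x+x_1)$, translation of $x$ lifts this action to $C$.

The sections of the dualizing sheaf $\omega_C$ have the basis $x^b\,dx/y^j$, for $0\leq b<j\leq p-2$. The group $\mu_{p-1}$ acts on $C$ by scaling $y$. Let $\psi$ be the character by which it acts on $dx/y$. The eigenspaces of $\psi$ and $\psi^{-1}$ in $H^0(\omega_C)$ have ranks $1$ and $p-2$.

The group $\mu_{p-1}$ also acts by scalars on every smooth commutative formal group over $R$, as one sees in $p$-typical coordinates. So the formal completion of $\Pic^0_{C/R}$ splits according to characters. Let $\widehat{\mathbb G}$ be the one-dimensional summand whose cotangent space is spanned by $dx/y$. Scaling $(x,y)$ by $(\lambda^{p-1},\lambda^p)$ makes it a graded formal group. The group $G$ preserves $dx/y$, and therefore acts by strict isomorphisms.

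\begin{lemma}\label{lem:height}
At every point of $\Spec R/p$ other than the origin, $\widehat{\mathbb G}$ has height at most $h$. Consequently, $p,v_1,\dots,v_h$ is a regular sequence in $R$, and $R/I_{h+1}$ is finite.
\end{lemma}

\begin{proof}
Work over a geometric point, and let $\widetilde C$ be the normalization of $C$. The group $\Pic^0_C$ is built from a unipotent group, a torus, and $\Pic^0_{\widetilde C}$. Exactly one of the three contributes to $\widehat{\mathbb G}$. It is the last if $dx/y$ is regular on $\widetilde C$, and it is the torus if $dx/y$ has poles and they are all simple~\cite[Section~9.2]{blr}.

Away from the origin, each root of $f$ has multiplicity $\mu\leq p-1$. At a point of $\widetilde C$ above such a root, with ramification index $e$, the order of $dx/y$ is the integer $e-1-e\mu/(p-1)$. This is nonnegative if $\mu<p-1$, and is $-1$ if $\mu=p-1$. In the toric case the height is $1$. In the abelian case it is at most the dimension of the $\psi$-eigenspace of $H^1_{\mathrm{dR}}(\widetilde C)$. By Serre duality and the inclusion $H^0(\Omega_{\widetilde C})\subseteq H^0(\omega_C)$, this dimension is at most $1+(p-2)=h$.

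So $v_1,\dots,v_h$ is a homogeneous system of parameters in the polynomial ring $R/p$.
\end{proof}

The fixed locus of $g$ on $\Spec R$ is given by $x_i=ix_1$ and $px_1=0$. As a set, it is the union of the zero section and the line cut out by
\[
\fm=(p,\;x_i-ix_1:2\leq i\leq p-1).
\]
Let $\widehat R$ be the graded completion of $R[x_1^{-1}]$ at $\fm$. It inherits an action of $G$. Let $\Gamma$ be the fiber of $\widehat{\mathbb G}$ over $\FF_p$ at the point $x_i=i$, where $C$ is the smooth curve $y^{p-1}=x^p-x$.

\begin{lemma}\label{lem:lt}
The formal group $\Gamma$ has height $h$, and $G$ acts faithfully on it. If $E$ is its Lubin--Tate theory, then $\widehat R\cong\pi_*E^{h\mu_{p-1}}$, compatibly with the formal groups and the actions of $G$.
\end{lemma}

\begin{proof}
The ring $\widehat R_0$ is a power series ring over $\ZZ_p$ on $p-2$ variables. It parametrizes the deformations of the branch divisor $D=\{0,\dots,p-1,\infty\}\subset\mathbb P^1$ with $0$, $1$ and $\infty$ fixed. Over it, the $\psi$-summand of the $p$-divisible group of the Jacobian has dimension $1$ and height $h$.

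We claim that this summand is a universal deformation. Both deformation rings are formally smooth, so it is enough to compare tangent spaces in the special fiber. The tangent space of the first is $H^1(\mathbb P^1,T(-D))=H^1(C,T_C)^{\mu_{p-1}}$. By Grothendieck--Messing theory, the map of tangent spaces is dual to the multiplication
\[
H^0(\Omega_C)^{\psi}\otimes H^0(\Omega_C)^{\psi^{-1}}\to H^0(\Omega_C^{\otimes2})^{\mu_{p-1}}.
\]
The first factor is spanned by $dx/y$, so this map is injective. Both sides have dimension $p-2$, which proves the claim.

Since $g$ acts nontrivially on $\widehat R_0$, it acts nontrivially on the special fiber of the $p$-divisible group. Over $\overline{\FF}_p$ it is then nontrivial on either the connected or the \'etale part. That part has height at least $[\QQ_p(\zeta_p):\QQ_p]=h$. The connected part is nonzero, so it is the whole group. Thus $\Gamma$ has height $h$ and $\widehat R_0=E_0$.

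Adjoining a class $u$ of degree $2$ with $u^{p-1}=x_1$ gives $E_*$. As $g(x_1)\equiv x_1\bmod\fm$, the action of $G$ extends uniquely with $g(u)\equiv u$. By universality it is the action induced by $G\subset\Aut(\Gamma)$. The central $\mu_{p-1}$ fixes $E_0$ and scales $u$, so its invariants are $\widehat R$.
\end{proof}

\begin{lemma}\label{lem:cover}
There are homogeneous elements $s_1,\dots,s_{p-2}$ of positive degree, in the image of the trace $R\to R^G$, such that $(p,s_1,\dots,s_{p-2})$ has radical $\fm$ in $R$.
\end{lemma}

\begin{proof}
The action of $G$ on the linear forms in $\fm/p$ is unipotent. Choose a basis in which it is triangular, and lift it to linear forms in $\fm$. Their norms cut out $\fm$ modulo $p$, up to radical. The trace is surjective wherever $p$ is invertible or the action is free. Hence its image vanishes only on the image of $V(\fm)$ in $\Spec R^G$, and it contains a power of each of these norms.
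\end{proof}

\section{Realization}\label{sec:realization}

Put $E'=E^{h\mu_{p-1}}$ and $\widehat E=(E')^{hG}$, and choose $Y$ as in Section~\ref{sec:rank}. Let $Q$ be the poset of nonempty subsets of $\{1,\dots,p-2\}$. For $I\in Q$, write $s_I=\prod_{i\in I}s_i$.

The group $G$ acts freely on $\Spec R[s_I^{-1}]$, so $\widehat{\mathbb G}$ descends to the ring of invariants. It is Landweber exact there, by Lemma~\ref{lem:height} and faithful flatness. Let $B_I$ be the associated homotopy ring spectrum, so that
\[
\pi_*B_I=R[s_I^{-1}]^G.
\]

The $s_i$ are traces, so the transfer lifts them to $\pi_*\widehat E$. Inverting them gives a diagram of spectra $I\mapsto\widehat B_I=\widehat E[s_I^{-1}]$. The natural map $\widehat B_I\to(E'[s_I^{-1}])^{hG}$ is an equivalence after tensoring with $Y$, by Lemma~\ref{lem:fixed}, and hence is an equivalence. Therefore
\[
\pi_*\widehat B_I=\widehat R[s_I^{-1}]^G.
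\]
This ring is even. The formal group of $\widehat B_I$ is the descent of $\widehat{\mathbb G}$, so $\widehat B_I$ is Landweber exact too.

There are no phantom maps of degree zero between Landweber exact spectra with even homotopy~\cite[Section~2]{hovey-strickland}. So the evident maps of graded rings with formal group define a functor from $Q\times[1]$ to the homotopy category of spectra. Its value on $\{I\}\times[1]$ is $B_I\to\widehat B_I$.

\begin{lemma}\label{lem:lift}
This functor lifts to the $\infty$-category of spectra, extending the given diagram $\widehat B_\bullet$ on $Q\times\{1\}$.
\end{lemma}

\begin{proof}
Let $B'$ be any vertex of the diagram. The $\BP_*$-module $\BP_*B_I$ is flat and countable, so it has projective dimension at most one. Both $\BP_*B_I$ and $B'_*$ are concentrated in degrees divisible by $2p-2$. The universal coefficient sequence gives
\[
\pi_k\Map(B_I,B')=0\qquad\text{for }1\leq k\leq2p-4.
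\]

Now extend over the nerve of $Q\times[1]$, one simplex at a time. Every simplex not contained in $Q\times\{1\}$ begins at some $B_I$. The $2$-simplices can be filled because the diagram commutes up to homotopy. For $r\geq3$, the obstruction to filling an $r$-simplex lies in a group $\pi_{r-2}\Map(B_I,B')$. The nerve has dimension $p-2$, so all these groups vanish.
\end{proof}

Choose such a lift, and define
\begin{equation}\label{eq:F}
F=\widehat E\times_{\lim_Q\widehat B_I}\lim_QB_I.
\end{equation}

\begin{proposition}\label{prop:finite}
Each group $\pi_i(F/p)$ is finite.
\end{proposition}

\begin{proof}
By thickness, it suffices to prove this for $F\otimes Y$. The group $G$ acts on $R\otimes_{\MU_*}\MU_*Y$ through its strict isomorphisms. The invariants form a finitely generated, $p$-torsion-free module over the noetherian ring $R^G$. Let $N$ be their reduction modulo $p$.

Let $\delta$ be the norm of $x_1$, and let $\widehat N$ be the graded completion of $N[\delta^{-1}]$ at $\fm\cap R^G$. The ideal $\fm$ is the only prime of $R$ above $\fm\cap R^G$, and invariants commute with flat base change. So Galois descent and Lemma~\ref{lem:fixed} give, compatibly with the maps in the diagram,
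\[
\pi_*(B_I\otimes Y/p)=N[s_I^{-1}],\qquad
\pi_*(\widehat E\otimes Y/p)=\widehat N,\qquad
\pi_*(\widehat B_I\otimes Y/p)=\widehat N[s_I^{-1}].
\]
The finite limit \eqref{eq:F} gives a spectral sequence with finitely many columns. It converges to $\pi_*(F\otimes Y/p)$ and starts from the total complex of these modules.

The map $N[\delta^{-1}]\to\widehat N$ is an isomorphism on local cohomology at $(s_1,\dots,s_{p-2})$. Thus replacing $\widehat N$ by $N[\delta^{-1}]$ does not change the cohomology of the total complex. After this replacement, it is the \v Cech complex of $N$ for the elements $s_1,\dots,s_{p-2},\delta$. By Lemma~\ref{lem:cover}, these define an affine cover of the projective $\FF_p$-scheme $\Proj(R^G/p)$. In each internal degree, the complex therefore computes the cohomology of a coherent sheaf on that scheme, which is finite.
\end{proof}

\begin{proposition}\label{prop:fraction}
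The spectrum $F$ is $h$-finite, and $\rho(F)=m/p$ for an integer $m\equiv1\bmod p$.
\end{proposition}

\begin{proof}
We compute the rank of each vertex of \eqref{eq:F}.

The ring $\widehat R/I_h$ is $\FF_p[x_1^{\pm1}]$, in which every $s_i$ vanishes. So $\widehat B_I\otimes V=0$, and $\rho(\widehat B_I)=0$.

By Lemma~\ref{lem:height}, $R/I_h$ is finite over $\FF_p[v_h]$, and $v_h$ is invertible in $R/I_h[s_I^{-1}]$. The latter ring is then a localization of the graded artinian ring $R/I_h[v_h^{-1}]$. So it has finite rank over $\FF_p[v_h^{\pm1}]$, as does its subring $\pi_*B_I/I_h$. By Lemma~\ref{lem:landweber}, $B_I$ is $h$-finite and $\rho(B_I)$ is an integer.

Finally, $\FF_p[x_1^{\pm1}]$ has rank $(p^h-1)/(p-1)$ over $\FF_p[v_h^{\pm1}]$. Lemmas~\ref{lem:landweber} and~\ref{lem:fixed} give
\[
\rho(\widehat E)=\frac{1+p+\dots+p^{h-1}}{p}.
\]
The result follows from the additivity of $\rho$.
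\end{proof}

\section{Levy's question}\label{sec:levy}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:eo}]
Put $\eo=\tau_{\geq0}(F^\wedge_p)$. Completion changes neither $F/p$ nor the tensor product of $F$ with an object of $\cC_1$. So Propositions~\ref{prop:finite} and~\ref{prop:fraction} allow us to apply Proposition~\ref{prop:index}(2). It shows that $\eo$ is fp of type at most $h$, with $\chi_{\eo}=(m/p)\chi_h$.

The $\widehat B_I$ are $K(h)$-acyclic, and so are bounded above spectra. Hence
\[
L_{K(h)}\eo\simeq L_{K(h)}F\simeq\widehat E\oplus L_{K(h)}\lim_QB_I.
\]
This is nonzero, so the type is exactly $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $X\in\cC_p$, the number $\chi_{\eo}(X)=(m/p)\chi_{p-1}(X)$ is an integer, and $m$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $E$ be the Lubin--Tate theory of the Honda formal group over $\FF_{p^h}$. Let $G$ be a subgroup of order $\gamma(p,h)$ in the Morava stabilizer group. Lemmas~\ref{lem:landweber} and~\ref{lem:fixed} give $\rho(E^{hG})=h(p^h-1)/|G|$.

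By hypothesis, $[X]=\partial\alpha$ for some $\alpha\in\K_1(\cC_h/\cC_{h+1})$. By Proposition~\ref{prop:index}(1),
\[
c_{E^{hG}}(\alpha)=\frac{h(p^h-1)}{|G|}\,\chi_h(X).
\]
The spectrum $E^{hG}$ is an algebra over the spherical Witt vectors of $\FF_{p^h}$. So the construction of $c_{E^{hG}}$ factors through the analogues of $\cD^+$ and $\cF$ for modules over that ring. A finite $W(\FF_{p^h})$-module has $\ZZ_p$-length divisible by $h$, and therefore $c_{E^{hG}}(\alpha)\in h\ZZ$. As $p^h-1$ is prime to $|G|$, it follows that $|G|$ divides $\chi_h(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moore}]
The spectrum is the cofiber of a self-map of even degree of an object of $\cC_h$. So its class in $\K_0(\cC_h)$ is zero.
\end{proof}

The realization in Section~\ref{sec:realization} used the equality $h=p-1$ in two ways. The fixed locus of $C_p$ modulo $p$ is a single point, where Lubin--Tate theory is available, and its complement is covered by few enough affine pieces for Lemma~\ref{lem:lift}. At larger multiples of $p-1$, the fixed locus in the Lubin--Tate space has positive dimension. Proposition~\ref{prop:index} shows that the following would suffice to prove the divisibility in general.

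\begin{question}
For all $p$ and $h$, is there a $p$-complete $h$-finite spectrum $Z$, with each $\pi_i(Z/p)$ finite, whose rank has denominator divisible by $\gamma(p,h)$?
\end{question}

\end{document}
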